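# Instance-optimal sparse and low-rank regression with unknown noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a thresholded gradient method for sparse and low-rank regression that learns its score function from the residuals. It starts from zero, converges linearly, and returns a valid error radius for every noise law. Let $k$ be the dimension of the model. For every noise law satisfying the Csörgő–Révész condition, and for $k\ge\log^2 n$, its error is within a constant factor of the minimax error of estimators that *know* the law. This class contains all log-concave, Student and Pareto laws. For Pareto or uniform noise the error has order $k/n$, rather than $\sqrt{k/n}$. The same method removes the multiplicative logarithms from the best known bounds for heteroskedastic regression.

## 1. Introduction

### 1.1 Setting

We observe
$$Y_i=\langle X_i,\theta^*\rangle+\xi_i,\qquad i=1,\dots,n,\quad n\ge3.$$
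The ambient space is $\mathbb R^d$ or $\mathbb R^{d_1\times d_2}$, with dimension $D$ and Euclidean norm $\|\cdot\|$. We assume $\theta^*\in\mathcal C_s$, the set of $s$-sparse vectors or of matrices of rank at most $s$. The model dimension is, respectively,
$$k_0=s\log(ed/s)\qquad\text{or}\qquad k_0=s(d_1+d_2).$$
Unstructured regression is the case $s=d$. Our assumptions are as follows.

* **Design.** The $X_i$ are independent, $\mathbb E e^{\langle X_i,u\rangle}\le e^{\|u\|^2/2}$ for all $u$, and $\Sigma=n^{-1}\sum_i\operatorname{Cov}(X_i)\succeq I/\kappa$. In particular, $\mathbb EX_i=0$ and $\Sigma\preceq I$.
* **Noise.** The $\xi_i$ are independent of each other and of the design. At least one of the sequences $(X_i)$, $(\xi_i)$ is identically distributed. We write $P$ for the average of the laws of the $\xi_i$, and $\xi\sim P$.
* **Outliers.** On a fixed unknown set $O$ with $|O|\le\varepsilon n$, the responses may be replaced by arbitrary values that depend on all the data.

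If the noise is symmetric, an uncentred sub-Gaussian design reduces to this setting: multiply each $(X_i,Y_i)$ by an independent random sign and rescale.

### 1.2 Best previous results

**Robust high-dimensional regression.** Shen, Li, Cai and Xia [1] prove that projected subgradient descent converges linearly to error $O(b_0(\sqrt{k_0/n}+\varepsilon))$. They assume Gaussian design and noise with a finite moment of order greater than one. For the absolute loss, the noise must have median zero and a bounded density that is at least $1/b_0$ on an interval containing $[-8\mathbb E|\xi|,8\mathbb E|\xi|]$. In the low-rank case they need a warm start. Their initializer requires $n\gtrsim\operatorname{cond}(\theta^*)^2s^2d_1\log d_1$ (for $d_1\ge d_2$), known covariances, and a signal-to-noise condition.

Other works relax some of these conditions. Ma and Fattahi [2] prove global convergence of a subgradient method for Gaussian matrix sensing. Chen, Fu, Tu and Zhang [3] use a constant step and no moment condition. D'Orsi et al. [4] allow a vanishing fraction of inliers. These methods use a fixed loss, and a fixed loss does not give the best rate for each noise law. For uniform noise, for example, a specially chosen estimator converges faster [5].

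**Adaptation to the noise.** Asymptotic adaptation in fixed dimension is classical [6]. Feng, Kao, Xu and Samworth [7] learn the best convex loss. The strongest finite-sample regression results I know are those of Compton and Schramm [8], who build on [9] and treat unstructured regression. Let
$$\omega_p(x)=\sup\{t:\tfrac12\|\sqrt{p(\cdot-t)}-\sqrt p\|_2^2\le x\}$$
be the Hellinger modulus of a density $p$. With failure probability $\delta$, they obtain the following in polynomial time.

* For symmetric log-concave $p$, the error is $C\omega_p(Cd\log^4(64n/\delta)/n)$. Their lower bound is $c\,\omega_p(cd/n)$.
* Suppose the errors are symmetric unimodal, $\alpha n$ of them have variance at most one, and $\|\theta^*\|\le R$. Put $\mathfrak L=\log^5(ndR/\delta)$. If $\alpha\ge C\mathfrak L(d/n)^{3/4}$, the error is $C\mathfrak L\,\alpha^{-2/3}\sqrt{d/n}$. They give statistical-query evidence that the exponent $3/4$ is a computational barrier.

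For the centre of a one-dimensional symmetric log-concave density, Wang and Gao [10] obtain an instance-optimal rate, which they express through gaps between dyadic quantiles.

### 1.3 What is new

One algorithm achieves all of the following.

1. **The known-noise minimax rate up to a constant** (Theorem 2). For log-concave noise, the quantity $d\log^4n$ in [8] becomes $k_0+\log^2n$. The result also covers sparse and low-rank parameters, asymmetric noise, and heavy tails.
2. **The error bound of [1] for every noise law** (Theorem 3(a)). No moment, density or warm start is needed, and $n\gtrsim k_0+\log n$ suffices. For some laws allowed in [1], the error improves to order $(k_0+\log n)/n$ (Theorem 3(d)).
3. **The heteroskedastic bound of [8] without the factors $\mathfrak L$** (Theorem 3(b)), with $d$ replaced by $k_0$ plus an additive logarithm.

The algorithm uses score matching [11, 7], smoothing at a chosen scale [12], geometrically decreasing scales [1, 2], and thresholding at an enlarged sparsity [13, 14]. The learned loss need not be convex. The main new device is to use band-limited scores: optimality of the chosen score against its integer translates then forces the expected gradient to be nearly linear.

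## 2. Algorithm and results

Define the probability densities
$$K(x)=c_0\int_{|x|}^\infty\frac{\sin^6(u/6)}{u^5}\,du,\qquad \Lambda(x)=\frac{3}{2(1+|x|)^4},$$
and put $W(z)=(1+|z|)^4$. The kernel $K$ is smooth, even, and decreasing on $[0,\infty)$. Its Fourier transform is supported in $[-1,1]$, because $K'$ is a multiple of $x\operatorname{sinc}^6(x/6)$. Moreover,
$$K\asymp\Lambda,\qquad |K'|+|K''|+|\Lambda'|\le C\Lambda,\qquad \Lambda(x+z)\le W(z)\Lambda(x).\tag{1}$$

The inputs are $s,\kappa,\varepsilon$, a number $k\ge k_0$, a bound $R\ge\|\theta^*\|$, and an iteration budget $L$. Put
$$\lambda_m=\frac{k+m\log n}{n}+\varepsilon^2,\qquad b=\min\{1,\lambda_1/\varepsilon\},\qquad \tilde s=\lceil(1+16\kappa^2)s\rceil,$$
with $b=1$ if $\varepsilon=0$. Let $\mathcal H$ be the projection onto $\mathcal C_{\tilde s}$, that is, hard thresholding or truncated SVD. Let $\rho>0$ be a sufficiently small constant depending only on $\kappa$, and set $B=\rho^{-4}$.

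Let $\mathcal F$ consist of the step functions $f:\mathbb R\to[-b,b]$ with finitely many jumps, all at integers. Write $m(f)$ for the number of pieces of $f$. For any bounded $f$, put
$$\psi_f=f*K,\qquad w_f=f^2*\Lambda .$$

**Algorithm.** Start with $\theta=0$ and $t=R/\rho$. Repeat at most $L$ times:

1. Put $e_i=(Y_i-\langle X_i,\theta\rangle)/t$, and define
$$\hat A(f)=\frac1n\sum_i\psi_f'(e_i),\qquad \hat V(f)=\frac1n\sum_iw_f(e_i),\qquad \hat S=\hat A-\hat V.$$
2. For $l=1,\dots,n$, let $x_l$ be the quantile of level $(l-\frac12)/n$ of the density $\hat v(x)=n^{-1}\sum_i\Lambda(e_i-x)$. Put $\mathcal G=\{\lfloor x_l\rfloor,\lceil x_l\rceil:l\le n\}$.
3. Choose $f\in\mathcal F$ with jumps in $\mathcal G$ to maximize $\hat S(f)-B\lambda_{m(f)}$. If the maximum is negative, stop.
4. Update
$$\theta\leftarrow\mathcal H\Big(\theta+\frac{t}{n\hat A(f)}\sum_i\psi_f(e_i)X_i\Big),\qquad t\leftarrow\Big(1-\frac1{4\kappa}\Big)t.$$

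Return $\hat\theta=\theta$ and $\hat r=\rho t$.

The population counterparts are
$$A_t(f)=\mathbb E\psi_f'(\xi/t),\qquad V_t(f)=\mathbb Ew_f(\xi/t),\qquad S_t=A_t-V_t.$$
Call a scale $t>0$ *informative* if $S_t(f)\ge100B\lambda_{m(f)}$ for some $f\in\mathcal F$. Let $\tau$ be the supremum of the uninformative scales, with $\sup\emptyset=0$.

**Theorem 1 (every noise law).** With probability at least $1-Le^{-k}$,
$$\|\hat\theta-\theta^*\|\le\hat r\le\max\{\rho\tau,\ Re^{-L/(4\kappa)}\}.$$
Each iteration uses one projection and $O(nD+n^2\log n)$ operations, counting an evaluation of $K$ or its primitive as one operation.

The choice $k=k_0+\log(L/\delta)$ gives failure probability at most $\delta$. The next two theorems bound $\tau$.

Call $P$ **$\Gamma$-regular** if it has a density $p$ that is positive and locally Lipschitz on an open interval, vanishes elsewhere, and satisfies
$$F(1-F)\,|p'|/p^2\le\Gamma\quad\text{a.e. on that interval}.$$
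Here $F$ is the distribution function. This is the Csörgő–Révész condition [15].

Every log-concave density is $1$-regular. Indeed, $I=p\circ F^{-1}$ is then positive and concave, so $u(1-u)|I'(u)|\le I(u)$. Similarly, if $p^{-1/(1+\nu)}$ is convex, then $I^{\nu/(1+\nu)}$ is concave and $p$ is $(1+1/\nu)$-regular. This covers Student and Pareto laws of every tail index $\nu>0$.

For a regular law, define
$$\eta=\frac{p}{F(1-F)},\qquad h(t)=\mathbb E\min\{1,t\eta(\xi)\}^2,\qquad r_P=h^{-1}\ \text{ on }(0,1).$$

**Theorem 2 (instance optimality).** Suppose $\varepsilon=0$ and the $\xi_i$ are i.i.d. with a $\Gamma$-regular law $P$. There are $c,C>0$, depending only on $\kappa$ and $\Gamma$, such that:

(a) If $n\ge C(k+\log^2n)$, then
$$\tau\le C\,r_P\Big(\frac{k+\log^2n}{n}\Big).$$

(b) If $C\le k_0\le n/C$, then every estimator $\tilde\theta$, even one that knows $P$ and the design law, satisfies
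$$\sup_{\theta^*\in\mathcal C_s,\ \|\theta^*\|\le r_P(k_0/n)}\ \mathbb P\big(\|\tilde\theta-\theta^*\|\ge c\,r_P(k_0/n)\big)\ge\tfrac12 .$$

(c) $r_P(x)\le\omega_p(Cx)$ for all $x\in(0,1)$.

The law $P$ may depend on $n$, and the algorithm does not use $\Gamma$. Evaluating $h$ gives these examples.

| Noise | Order of $r_P(x)$ as $x\to0$ |
|---|---|
| Gaussian, Laplace, Student, Cauchy | $\sqrt x$ |
| Gamma with shape $2$ | $\sqrt{x/\log(1/x)}$ |
| Gamma with shape $a<2$ | $x^{1/a}$ |
| Uniform, exponential, Pareto | $x$ |

**Theorem 3 (beyond regular laws).** There is $C$, depending only on $\kappa$, with the following properties. In (b)–(d), assume $\varepsilon=0$.

(a) If some interval of length $\ell$ has $P$-mass $\alpha\ge C\sqrt{\lambda_1}$, then
$$\tau\le\frac{C\ell}{\alpha}\Big(\sqrt{\frac{k+\log n}{n}}+\varepsilon\Big).$$

(b) Suppose each $\xi_i$ is symmetric unimodal and at least $\alpha n$ of them have variance at most $\sigma^2$. If $\alpha\ge C\lambda_1^{3/4}$, then $\tau\le C\sigma\alpha^{-2/3}\sqrt{\lambda_1}$.

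(c) Suppose $P$ is fixed and has finite Fisher information $\mathcal I$. If $k/n\to0$ and $k/\log n\to\infty$, then eventually $\tau\le C\sqrt{k/(n\mathcal I)}$.

(d) Suppose $P$ has a bounded density with unequal one-sided limits at some point. Then $\tau\le C'\lambda_1$ whenever $\lambda_1\le1/C'$, where $C'$ depends only on $P$ and $\kappa$.

To recover the bound of [1], rescale the design and take $\ell=4\mathbb E|\xi|$ in (a). Markov's inequality gives $\alpha\ge1/2$, and their density condition gives $b_0\ge16\mathbb E|\xi|$. Since $k_0\ge\log D$, the term $\log n$ is absorbed whenever $n\le D^{O(1)}$. An equal mixture of a centred uniform law and Student's $t_2$ satisfies both their assumptions and those of (d).

## 3. Proof of Theorem 1

In this section $C$ depends only on $\kappa$, and not on $\rho$. There are at most $L$ scales, all deterministic. Fix one of them and divide $Y_i,\xi_i,\theta,\theta^*$ by it, so that $t=1$. We drop the subscript $t$.

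### 3.1 Computing the score

**Lemma 4.** For each $g\in\mathcal F$ there is $g^\circ\in\mathcal F$ with jumps in $\mathcal G$ such that $m(g^\circ)\le m(g)$ and $\hat S(g^\circ)\ge\hat S(g)-C\lambda_{m(g)}$. Steps 2 and 3 take $O(n^2\log n)$ operations.

*Proof.* Move each jump to the nearest grid point weakly to its left, or to $\min\mathcal G$ if there is none. This preserves the order of the jumps. The open interval crossed contains no $x_l$, so its $\hat v$-mass is at most $1/n$. By (1),
$$|\hat S(g)-\hat S(g^\circ)|\le C\int|g-g^\circ|\,\hat v\le Cm(g)/n.$$

Since $\int_n^\infty\Lambda<1/(2n)$, the point $x_l$ is within distance $n$ of the $l$-th smallest residual. Bisection therefore finds $\mathcal G$ in $O(n^2\log n)$ operations.

The objective is additive over pieces. A piece $[y,y')$ of height $a$ contributes
$$\frac an\sum_i\big(K(e_i-y)-K(e_i-y')\big)-a^2\int_y^{y'}\hat v-\frac{B\log n}{n}.$$
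After $O(n^2)$ preprocessing, this quadratic is maximized over $|a|\le b$ in constant time. Dynamic programming over the $O(n^2)$ possible pieces finds the optimum. ∎

### 3.2 Uniform concentration

Let $\mathcal B=\{u\in\mathcal C_{2\tilde s}:\|u\|\le1\}$. For $\Delta,u\in\mathcal B$, write $Z_i=\langle X_i,\Delta\rangle$ and $U_i=\langle X_i,u\rangle$. Define $Z,U$ in the same way from a vector $X$ that has the average design law and is independent of $\xi$. Because one of the two sequences is identically distributed, $(X,\xi)$ has the average of the laws of the pairs $(X_i,\xi_i)$.

**Lemma 5.** With probability at least $1-e^{-k}$,
$$\Big|\frac1n\sum_i\phi(e_i)\chi(U_i)-\mathbb E\,\phi(\xi+Z)\chi(U)\Big|\le C\Big(\sqrt{V(f)\lambda_{m(f)}}+\lambda_{m(f)}\Big)$$
holds simultaneously for all $f\in\mathcal F$, all $\Delta,u\in\mathcal B$, all $\phi\in\{\psi_f,\psi_f',w_f\}$, all $\chi(x)\in\{1,\ x,\ 1+|x|\}$, and all real numbers $e_i$ with $e_i=\xi_i+Z_i$ for $i\notin O$.

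*Proof.* **Step 1: one function, no outliers.** Fix any measurable $f$ with $|f|\le1$. By (1) and Jensen's inequality,
$$|\phi(x+z)|+|\phi'(x+z)|\le C\min\{1,\sqrt{w_f(x)}\,(1+|z|)^2\}.$$
Put $T_i=\phi(\xi_i+Z_i)\chi(U_i)$. Use tildes for a second pair $(\tilde\Delta,\tilde u)$, and let $\delta=\|\Delta-\tilde\Delta\|+\|u-\tilde u\|$. Then
$$|T_i-\tilde T_i|\le C\min\{1,\sqrt{w_f(\xi_i)}(1+|Z_i|+|\tilde Z_i|)^2\}\,\big(|U_i-\tilde U_i|+|Z_i-\tilde Z_i|(1+|U_i|)\big).$$
For $q\ge2$ we have $\min\{1,x\}^q\le x^2$. Independence of $\xi_i$ and $X_i$, Hölder's inequality, and sub-Gaussian moment bounds therefore give
$$\sum_i\mathbb E|T_i-\tilde T_i|^q\le nV(f)(Cq\delta)^q .$$

We use Bernstein's inequality in the following form [16, Theorem 2.10]. If independent variables satisfy $\sum_i\mathbb E|D_i|^q\le q!\,va^{q-2}/2$ for all integers $q\ge2$, then their centred sum exceeds $\sqrt{2vy}+ay$ in absolute value with probability at most $2e^{-y}$. Hence, except with probability $2e^{-y}$, the centred average of $T_i-\tilde T_i$ is at most
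$$C\delta\big(\sqrt{V(f)y/n}+y/n\big)$$
in absolute value. The same bound with $\delta=1$ holds for $T_i$ itself at $(\Delta,u)=(0,0)$.

For $j\ge0$, the set $\mathcal B^2$ has a $2^{1-j}$-net of logarithmic size at most $Ckj$, the net for $j=0$ being the origin. For vectors this follows by counting supports. For matrices it follows from [17, Lemma 3.1]: unit matrices of rank at most $r$ have a $\delta$-net of size at most $(9/\delta)^{r(d_1+d_2+1)}$.

Given $x\ge k$, apply the increment bound with $y=C(j+1)x$ to every link between the nets of levels $j-1$ and $j$. Take a union bound and sum over $j$. With probability at least $1-e^{-x}$,
$$\sup_{\Delta,u\in\mathcal B}\Big|\frac1n\sum_i(T_i-\mathbb ET_i)\Big|\le C\big(\sqrt{V(f)x/n}+x/n\big).\tag{2}$$

**Step 2: all step functions.** Let $v(y)=\mathbb E\Lambda(\xi-y)$, so that $V(f)=\int f^2v$. Partition $\mathbb R$ into $n$ intervals, called cells, each of $v$-mass $1/n$. Let $\mathcal F_m$ consist of the functions that are constant on cells, have at most $2m$ pieces, and take values in $n^{-1}\mathbb Z\cap[-1,1]$. Then $|\mathcal F_m|\le n^{Cm}$. With probability at least $1-e^{-k}/2$, inequality (2) holds with $x=C(k+m\log n)$ for all $m\ge1$, all members of $\mathcal F_m$, and all choices of $\phi,\chi$.

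Let $f\in\mathcal F$ have $m$ pieces. Let $E$ be the union of the cells with a jump of $f$ in their interior. Sampling $f$ once in each cell and rounding gives $\bar f\in\mathcal F_m$ with
$$|f-\bar f|\le n^{-1}+2\cdot\mathbf 1_E\quad\text{a.e.}$$
Both $\mathbf 1_E$ and the constant $1$ belong to $\mathcal F_m$. Also $V(\mathbf 1_E)\le m/n$ and $V(\bar f)\le V(f)+Cm/n$.

Replacing $f$ by $\bar f$ changes $T_i$ by at most
$$C\big(n^{-1}+w_{\mathbf 1_E}(\xi_i+Z_i)\big)(1+|U_i|).$$
The average of these bounds has expectation at most $Cm/n$, by (1). The average itself is at most $C\lambda_m$, by (2) applied to $1$ and $\mathbf 1_E$. This proves the claim when there are no outliers.

**Step 3: outliers.** Apply the argument of Step 1 to $T_i=\mathbf 1_{\{i\in O\}}(1+|U_i|)$, with $\varepsilon$ in place of $V(f)$. Except with probability $e^{-k}/2$,
$$\sup_{u\in\mathcal B}\frac1n\sum_{i\in O}(1+|U_i|)\le C(\varepsilon+k/n).$$
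Since $|\phi|\le Cb$, the outliers change each average by at most $Cb(\varepsilon+k/n)\le C\lambda_1$. ∎

### 3.3 Control by integer translates

For $f\in\mathcal F$, put
$$a(z)=\mathbb E\psi_f'(\xi+z),\qquad M=\max_{j\in\mathbb Z}\frac{|a(j)|}{W(j)}.$$
The maximum exists because $a$ is bounded.

**Lemma 6.** For all real $z$, $|a'(z)|\le CMW(z)$.

*Proof.* The function $\psi_f'$ is a finite linear combination of translates of $K$. Hence $a(z)=\int_{-1}^1e^{i\nu z}\mu(\nu)\,d\nu$ for some bounded $\mu$. Fix a Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $(-\pi,\pi)$. Poisson summation gives $\sum_je^{i\nu j}\varphi(z-j)=e^{i\nu z}$ for $|\nu|\le1$. Therefore
$$a(z)=\sum_{j\in\mathbb Z}a(j)\varphi(z-j).$$
Differentiate, and use $|a(j)|\le MW(z)W(z-j)$. ∎

From now on, work on the event of Lemma 5 and suppose that $\Delta=\theta^*-\theta$ satisfies $\|\Delta\|\le\rho$. Write $f_j=f(\cdot+j)$, $V=V(f)$, and $\lambda=\lambda_{m(f)}$. By (1),
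$$V(f_j)\le W(j)V,\qquad \hat V(f_j)\le W(j)\hat V(f).\tag{3}$$
For small $\rho$, every $f\in\mathcal F$, $j\in\mathbb Z$ and $u\in\mathcal B$ satisfy
$$V/2-C\lambda\le\hat V(f)\le2V+C\lambda,\tag{4}$$
$$|\hat A(f_j)-a(j)|\le CW(j)\big(\rho M+\sqrt{V\lambda}+\lambda\big),\tag{5}$$
$$\Big|\frac1n\sum_i\psi_f(e_i)U_i-a(0)\langle\Sigma\Delta,u\rangle\Big|\le C\big(\rho^2M+\sqrt{V\lambda}+\lambda\big).\tag{6}$$

Each follows from Lemma 5 and an estimate of the corresponding expectation.

* For (4), $\mathbb Ew_f(\xi+Z)$ lies between $V\,\mathbb E[1/W(Z)]$ and $V\,\mathbb EW(Z)$. Both are $(1+O(\rho))V$.
* For (5), Lemma 6 gives $|\mathbb Ea(j+Z)-a(j)|\le C\rho MW(j)$. We also use (3).
* For (6), put $g(z)=\mathbb E\psi_f(\xi+z)$. Then $g'=a$, so $|g(z)-g(0)-a(0)z|\le CMz^2W(z)$. Substitute $z=Z$, multiply by $U$, and use $\mathbb EU=0$ and $\mathbb EZU=\langle\Sigma\Delta,u\rangle$.

### 3.4 The algorithm does not stop at an informative scale

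Let $f$ satisfy $S(f)\ge100B\lambda$. Then
$$M\ge a(0)\ge V+100B\lambda.$$
Choose $j$ with $|a(j)|=MW(j)$. For small $\rho$, (3)–(5) give
$$|\hat A(f_j)|\ge MW(j)/2,\qquad \hat V(f_j)\le3MW(j).$$
With the appropriate sign, $g=\pm f_j/12$ belongs to $\mathcal F$ and satisfies
$$\hat S(g)\ge MW(j)/48\ge2B\lambda.$$
By Lemma 4, the maximum in step 3 is at least $(B-C)\lambda>0$.

### 3.5 Every accepted step contracts

Let $f$ be the function selected in step 3, and suppose the algorithm does not stop. Write $\hat A=\hat A(f)$. Then $\hat V(f)\le\hat A$ and $\lambda\le\rho^4\hat A$. By (4), $V\le3\hat A$, and hence
$$\sqrt{V\lambda}+\lambda\le3\rho^2\hat A.$$

Compare $f$ with $g=\pm f_j/W(j)$. By Lemma 4 and the optimality of $f$,
$$\hat S(g)\le\hat S(f)+C\lambda\le2\hat A.$$
By (3), $\hat V(g)\le\hat A$. Therefore $|\hat A(f_j)|\le3W(j)\hat A$ for every $j$. Now (5) gives
$$M\le3\hat A+C\rho M+C\rho^2\hat A,$$
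so $M\le4\hat A$. Taking $j=0$ in (5) gives $|a(0)-\hat A|\le C\rho\hat A$.

Put $y=\theta+(n\hat A)^{-1}\sum_i\psi_f(e_i)X_i$. By (6), for small $\rho$,
$$\sup_{u\in\mathcal B}\langle y-\theta^*,u\rangle\le\|(I-\Sigma)\Delta\|+C\rho^2\le\Big(1-\frac1{2\kappa}\Big)\rho.\tag{7}$$

The projection is handled as in [14]. Put $E=\mathcal H(y)-\theta^*$ and $N=y-\mathcal H(y)$. We claim that
$$|\langle N,E\rangle|\le\|E\|^2/(4\kappa).\tag{8}$$
Assume $N\ne0$, and regard vectors as diagonal matrices. Let $\sigma$ be the $\tilde s$-th singular value of $y$. Let $\Pi$ project onto the matrices whose row and column spaces are orthogonal to those of $\mathcal H(y)$.

Then $\Pi N=N$, $\|N\|_{\rm op}\le\sigma$, and $\Pi E=-\Pi\theta^*$ has rank at most $s$. Thus $|\langle N,E\rangle|\le\sigma\sqrt s\,\|E\|$. The Eckart–Young theorem gives $\|E\|^2\ge(\tilde s-s)\sigma^2\ge16\kappa^2s\sigma^2$. This proves (8).

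Since $\|E\|^2=\langle y-\theta^*,E\rangle-\langle N,E\rangle$, inequalities (7) and (8) yield
$$\|E\|\le\frac{1-1/(2\kappa)}{1-1/(4\kappa)}\,\rho\le\Big(1-\frac1{4\kappa}\Big)\rho.$$

Finally, intersect the events of Lemma 5 over the $L$ scales. By induction, $\|\theta-\theta^*\|\le\rho t$ throughout. If the algorithm stops in step 3, then $t\le\tau$ by Section 3.4. Otherwise $\rho t\le Re^{-L/(4\kappa)}$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Constants now depend on $\kappa$ and $\Gamma$. Passing from $\xi$ to $\xi/t$ preserves regularity and replaces $\eta(\xi)$ by $t\eta(\xi)$. We may therefore work at scale one. Write $h=h(1)$, $\bar\eta=\min\{1,\eta\}$, and $p_z=p(\cdot-z)$.

We use the coordinate $\zeta=\log(F/(1-F))$, for which $d\zeta/dx=\eta$. The variable $\zeta(\xi)$ is standard logistic, with density comparable to $e^{-|\zeta|}$. Moreover,
$$\frac{d\log\eta}{d\zeta}=\frac{F(1-F)p'}{p^2}-(1-2F).$$
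Thus $\log\eta$ is $G$-Lipschitz as a function of $\zeta\in\mathbb R$, where $G=\Gamma+1$.

### 4.1 Three properties of regular laws

**Lemma 7.**

(i) If $0<F(x)<1$, then $\mathbb P(|\xi-x|\le1)\ge ce^{-|\zeta(x)|}\bar\eta(x)$.

(ii) For all $z$, $\|\sqrt{p_z}-\sqrt p\|_2\le C(1+|z|)\sqrt h$.

(iii) If $h\le1/5$, then $\mathbb P(\eta(\xi)\ge y)\le Chy^{-1/G}$ for all $y\ge1$.

*Proof.* (i) Within distance one of $\zeta(x)$ we have $dx/d\zeta\le e^G/\eta(x)$. Hence the $\zeta$-interval of radius $e^{-G}\bar\eta(x)$ around $\zeta(x)$ corresponds to a subset of $[x-1,x+1]$. Its logistic mass gives the bound.

(ii) Put $g=(1-\bar\eta)\sqrt p$, extended by zero. Then $\|\sqrt p-g\|_2^2=h$. Since $g^2\le F(1-F)$, the function $g$ tends to zero at both ends of the support. The bounds $|p'|\le\Gamma\eta p$ and $|\eta'|\le G\eta^2$ give $|g'|\le C\bar\eta\sqrt p$ a.e. Thus $g$ is locally absolutely continuous on $\mathbb R$, and
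$$\|g(\cdot-z)-g\|_2\le|z|\,\|g'\|_2\le C|z|\sqrt h.$$
The triangle inequality proves (ii).

(iii) Put $a=(\log y)/G$. Since $\mathbb P(\eta(\xi)\ge1)\le h$, we may assume $a>1$. Regard $\eta$ as a function of $\zeta$, and assume that $\{\eta\ge y\}$ is nonempty. Let $\zeta_0$ be a point of this set nearest to zero, say $\zeta_0\ge0$.

Then $\eta\ge1$ on $[\zeta_0-a,\zeta_0+a]$. This interval cannot contain $[0,1]$, whose logistic mass exceeds $1/5$. Hence $\zeta_0>a$, and $h\ge ce^{a-\zeta_0}$. Consequently
$$\mathbb P(\eta(\xi)\ge y)\le2e^{-\zeta_0}\le Che^{-a}.\qquad∎$$

Part (ii) with $z=1$, applied at scale $r_P(x)$, proves Theorem 2(c).

Next, split the expectation defining $h(1/y)$ according to whether $\eta\ge\sqrt y$. If $h\le1/5$ and $y\ge1$, part (iii) gives
$$h(1/y)\le Chy^{-1/(2G)}+h/y.$$
By rescaling,
$$r_P(x')\le(Cx'/x)^{2G}\,r_P(x)\qquad\text{for }0<x\le x'\le1/5.\tag{9}$$

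### 4.2 The upper bound

We show that scale one is informative whenever $h\ge C_1(k+\log^2n)/n$, for a sufficiently large constant $C_1$.

For $j\in\mathbb Z$, define $y_j$ by $\zeta(y_j)=j$, and put $a_j=\bar\eta(y_j)$. The Lipschitz property gives
$$h\asymp\sum_{j\in\mathbb Z}e^{-|j|}a_j^2.$$
Replacing $\xi$ by $-\xi$ and $f(x)$ by $-f(-x)$ preserves $A$ and $V$. We may therefore assume that the indices $j\ge0$ contribute at least half of this sum.

Let $J$ be the first nonnegative integer for which $\sum_{j=0}^Ja_j\ge1$ or $J\ge\log n$. Put $T=\sum_{j=0}^Je^{-j}a_j^2$. The terms with $j>J$ sum to at most $e^{-J}$. In the first case, Cauchy–Schwarz gives $1\le T\sum_{j=0}^Je^j\le2e^JT$. In the second case, $e^{-J}\le1/n$. Thus $h\le C(T+1/n)$, and so $T\asymp h$.

Consider
$$g=\sum_{j=0}^Ja_j\mathbf 1_{[\lceil y_j\rceil,\infty)}.$$
It satisfies $0\le g\le2$ and $m(g)\le\log n+3$. By Lemma 7(i),
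$$A(g)=\sum_{j=0}^Ja_j\,\mathbb EK(\xi-\lceil y_j\rceil)\ge cT\ge c'h.$$
Since $\mathbb P(\xi\ge y_j)\le e^{-j}$,
$$\mathbb Eg(\xi)^2\le\sum_{i,j=0}^J(a_ie^{-i/2})(a_je^{-j/2})e^{-|i-j|/2}\le CT\le C'h.$$
By Lemma 7(ii),
$$\|g\sqrt{p_z}\|_2\le\|g\sqrt p\|_2+2\|\sqrt{p_z}-\sqrt p\|_2\le C(1+|z|)\sqrt h.$$
The density $\Lambda$ has a finite second moment, so
$$V(g)=\int\Lambda(z)\,\|g\sqrt{p_z}\|_2^2\,dz\le Ch.$$

A sufficiently small constant multiple $f$ of $g$ therefore belongs to $\mathcal F$ and has $S(f)\ge ch$. For large $C_1$ this exceeds $100B\lambda_{m(f)}$. Rescaling gives
$$\tau\le r_P\big(C_1(k+\log^2n)/n\big),$$
and (9) proves part (a).

### 4.3 The lower bound

Two translates of $P$ can have infinite Kullback–Leibler divergence. We therefore compare each translate with $q=p*\Lambda$. We claim that, if $h\le1/5$,
$$\mathrm{KL}(p_z\|q)\le C(1+|z|)^3h.\tag{10}$$

By Lemma 7(i), $q\ge ce^{-|\zeta|}\bar\eta$ on the support, whereas $p\le e^{-|\zeta|}\eta$. Also $q(x-z)\le W(z)q(x)$. Hence, wherever $p_z(x)>0$,
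$$p_z(x)/q(x)\le CW(z)\max\{1,\eta(x-z)\}.$$
Convexity of the squared Hellinger distance and Lemma 7(ii) give
$$\|\sqrt{p_z}-\sqrt q\|_2^2\le\int\Lambda(y)\,\|\sqrt{p_z}-\sqrt{p_y}\|_2^2\,dy\le C(1+|z|)^2h.$$

Apply the elementary inequality
$$u\log u-u+1\le C(\sqrt u-1)^2(1+\log_+u),\qquad u\ge0,$$
to $u=p_z/q$, and integrate against $q$. Where the logarithm is positive, $(\sqrt{p_z}-\sqrt q)^2\le p_z$. We obtain
$$\mathrm{KL}(p_z\|q)\le C(1+|z|)^3h+C\,\mathbb E\log_+\eta(\xi).$$
The last expectation is at most $Ch$ by Lemma 7(iii). This proves (10).

Now choose the scale $t=r_P(c_1k_0/n)$, with $c_1$ small, and rescale it to one. There is a $c$-separated subset $\Theta$ of the unit ball of $\mathcal C_s$ with $\log|\Theta|\ge ck_0$. For vectors with $s\le d/8$, this is the sparse Varshamov–Gilbert bound. In all other cases $\mathcal C_s$ contains a subspace of dimension at least $ck_0$, and a volume argument applies.

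Draw $\theta^*$ uniformly from $\Theta$. As a reference law, keep the design and draw the responses independently from $q$. By (10), the mutual information between $\theta^*$ and the data is at most
$$\max_{\theta\in\Theta}\sum_i\mathbb E\,\mathrm{KL}(p_{\langle X_i,\theta\rangle}\|q)\le Cnh=Cc_1k_0.$$
For $c_1$ small and $k_0$ large, Fano's inequality shows that every estimator has error at least $c/2$ with probability at least $1/2$ for some $\theta^*\in\Theta$. Undo the scaling and use (9) to replace $r_P(c_1k_0/n)$ by $r_P(k_0/n)$. This proves part (b). ∎

## 5. Proof of Theorem 3

Put $Q_t(y)=\mathbb EK(\xi/t-y)$. Then
$$A_t(\mathbf 1_{[y,\infty)})=Q_t(y),\qquad A_t(\mathbf 1_{[y,y')})=Q_t(y)-Q_t(y').$$
Let $g$ be one of these indicators, with integer endpoints. By (1), $|A_t(g)|\le CV_t(g)$. Therefore, when $\varepsilon=0$, the multiple $f=c\,(A_t(g)/V_t(g))\,g$ belongs to $\mathcal F$ and satisfies
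$$m(f)\le3,\qquad S_t(f)\ge c'A_t(g)^2/V_t(g).\tag{11}$$

**(a)** By the pigeonhole principle, some interval of length $t$ has mass at least $\frac\alpha2\min\{1,t/\ell\}$. Hence $Q_t(y)\ge c\alpha\min\{1,t/\ell\}$ for some integer $y$.

Since $\varepsilon\le\sqrt{\lambda_1}\le1$, we have $\sqrt{\lambda_1}\le b$. Thus $f=\sqrt{\lambda_1}\,\mathbf 1_{[y,\infty)}$ belongs to $\mathcal F$, and
$$S_t(f)\ge c\alpha\sqrt{\lambda_1}\min\{1,t/\ell\}-\lambda_1.$$
This is at least $100B\lambda_2$ whenever $\alpha\min\{1,t/\ell\}\ge C\sqrt{\lambda_1}$, which proves (a).

**(b)** As in [8], we play a wide window against a narrow one. By Khintchine's representation, $\xi$ has the law of $TU$, where $U$ is uniform on $[-1,1]$ and $T\ge0$ is independent of $U$. The variance assumption and Markov's inequality allow us to take $\mathbb P(T\le3\sigma)\ge2\alpha/3$.

Put $\ell=\max\{1,3\sigma/t\}$ and $\beta=Q_t(0)$. Conditionally on $T$, the function $y\mapsto\mathbb E[K(\xi/t-y)\mid T]$ is maximal at zero, because $K$ is symmetric and unimodal. If $T/t\le\ell$, its value at zero is at least $c/\ell$, and its value at any $y\ge2\ell$ is at most $K(y/2)\le C/y$.

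For $y=\lceil C_2\ell\rceil$ with $C_2$ large, it follows that
$$A_t(\mathbf 1_{[0,y)})\ge c\alpha/\ell,\qquad V_t(\mathbf 1_{[0,y)})\le C\int_0^yQ_t\le C\ell\beta.$$
Also $A_t(\mathbf 1_{[0,\infty)})=\beta$ and $V_t(\mathbf 1_{[0,\infty)})\le1$. By (11), some $f\in\mathcal F$ with at most three pieces satisfies
$$S_t(f)\ge c\max\Big\{\beta^2,\frac{\alpha^2}{\ell^3\beta}\Big\}\ge c\,\frac{\alpha^{4/3}}{\ell^2}.$$
The last step takes the geometric mean with weights $1/3$ and $2/3$. So $t$ is informative whenever $\alpha^{4/3}\min\{1,t^2/\sigma^2\}\ge C\lambda_1$, which proves (b).

For (c) and (d), part (a) shows that all scales above any fixed $t_0>0$ are informative once $\lambda_1$ is small enough. It remains to treat small $t$.

**(c)** The density $p$ is bounded and continuous. Approximate $-p'/p$ in $L^2(P)$ by a step function $g$ such that
$$-\int gp'\ge\mathcal I/2,\qquad \int g^2p\le2\mathcal I.$$
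If $g$ has jumps $J_y$ at points $y$, then $-\int gp'=\sum_yJ_yp(y)$.

Let $f(x)=tg(tx)/8$, with its jump locations rounded up to integers. As $t\to0$ we have $Q_t(\lceil y/t\rceil)=t(p(y)+o(1))$. Together with dominated convergence for $V_t$, this gives
$$S_t(f)\ge t^2\big(\mathcal I/16-\mathcal I/32-o(1)\big).$$
The number of pieces is fixed, so eventually $\lambda_{m(f)}\le2k/n$. Hence every small $t\ge C\sqrt{k/(n\mathcal I)}$ is informative.

**(d)** Let $x_0$ be the discontinuity and $J>0$ its size. Put $y=\lfloor x_0/t\rfloor$ and $g=\mathbf 1_{[y-N,y+N)}$. We have
$$Q_t(y\pm N)=t\int K(x)\,p\big(t(y\pm N+x)\big)\,dx.$$
For a sufficiently large fixed $N$ and all sufficiently small $t$, these two numbers are within $tJ/4$ of $tp(x_0\pm)$. Hence $|A_t(g)|\ge tJ/2$, while $V_t(g)\le2Nt\|p\|_\infty$. By (11), $S_t(f)\ge c_Pt$ for some $f\in\mathcal F$ with three pieces. This proves (d). ∎

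## 6. Remarks

**Unknown sparsity or rank.** Run the algorithm for $s=1,2,4,\dots$ and for the largest possible $s$. Each run returns a ball. Process the balls in decreasing order of $s$, holding the first one. Replace the held ball whenever the next ball meets it and has at most half its radius. Output the final centre.

Let $s'$ be the smallest tested value that is at least the true sparsity or rank. On the events of Theorem 1, every ball with $s\ge s'$ contains $\theta^*$. After $s'$ is processed, the held ball thus contains $\theta^*$ and has radius $r\le2\hat r_{s'}$. Later replacements move the centre by at most $3r$ in total. The final error is at most $8\hat r_{s'}$, at the cost of $O(\log D)$ runs and a union bound. The same rule applies to an unknown $\varepsilon$.

**Limitations.** The constants, including their dependence on $\kappa$, have not been optimized. Constant-factor instance optimality is proved for regular laws and $k_0\gtrsim\log^2n$; in smaller dimension the additive $\log^2n$ remains. The hardness evidence in [8] suggests that no polynomial-time method is instance optimal for every noise law.
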